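\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cdini}{C^{1,\mathrm{dini}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[Boundary regularity for stable operators]{A short proof of boundary regularity for nondegenerate stable operators}
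\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grube's theorem that solutions to the Dirichlet problem for a nondegenerate $2s$-stable operator are $C^s$ up to the boundary of any bounded open set with the uniform exterior $\cdini$-property. The hypotheses are those of the original result, and the constant stays bounded as $s\to1-$. The barrier is the $s$-th power of a concave function of an explicit paraboloid. No regularized distance, interior estimate or compactness argument is needed. Reversing a sign in the barrier gives a Hopf-type estimate.
\end{abstract}

\maketitle

\section{Introduction}

A solution to $-\Delta u=f\in L^\infty(\Omega)$ with zero boundary values is Lipschitz continuous up to the boundary if $\Omega$ can be touched from outside, uniformly, by $\cdini$-surfaces. The classical proof is brief: one composes the defining function of a Dini paraboloid with a concave function of one variable and applies the maximum principle, see the survey \cite{ApNa22}. The nonlocal counterpart of this result was established by Grube \cite{Gru24} by a much longer argument. The purpose of this article is to show that the classical construction carries over.

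For $s\in(0,1)$ and a finite measure $\mu$ on $S^{d-1}$, we consider the $2s$-stable operator\footnote{The weight $|r|^{-1-2s}$ is missing from the display \cite[(1.2)]{Gru24}, but it is used throughout that article.}
\begin{equation}\label{eq:operator}
\begin{split}
A_\mu^su(x)&:=\pv\int_{\R^d}\big(u(x)-u(x+h)\big)\,\nu_s(\mathrm{d}h),\\
\nu_s(U)&:=(1-s)\int_{S^{d-1}}\int_\R\1_U(r\theta)\frac{\mathrm{d}r}{|r|^{1+2s}}\,\mu(\mathrm{d}\theta).
\end{split}
\end{equation}
We always assume that, for given $0<\lambda\le\Lambda<\infty$,
\begin{equation}\label{eq:nondeg}
\mu(S^{d-1})\le\Lambda,\qquad \inf_{e\in S^{d-1}}\int_{S^{d-1}}|e\cdot\theta|^{2s}\mu(\mathrm{d}\theta)\ge\lambda .
\end{equation}
The measure $\mu$ may be singular, as it is for $\sum_i(-\partial_i^2)^s$. At times we impose the pointwise upper bound
\begin{equation}\label{pUB}\tag{pUB}
\nu_s(\mathrm{d}h)\le(1-s)\Lambda|h|^{-d-2s}\dd h .
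\end{equation}
The Dirichlet problem under consideration is
\begin{equation}\label{eq:problem}
A_\mu^su=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Omega^c .
\end{equation}
The following two results are \cite[Theorems 1.1 and 1.2]{Gru24}. The assumptions on $\Omega$ are recalled in Definition~\ref{def:domain}.

\begin{theorem}[Boundary regularity I]\label{th:I}
Let $s_0\in(0,1)$ and let $\Omega\subset\R^d$ be a bounded open set with the uniform exterior $\cdini$-property. Assume \eqref{pUB} or $s_0>1/2$. There is a constant $C=C(d,s_0,\lambda,\Lambda,\Omega)$ such that, for all $s\in[s_0,1)$, all $\mu$ satisfying \eqref{eq:nondeg} and all $f\in L^\infty(\Omega)$, every weak solution $u$ to \eqref{eq:problem} belongs to $C^s(\R^d)$ and
\begin{equation}\label{eq:main}
\norm{u}_{C^s(\R^d)}\le C\norm{f}_{L^\infty(\Omega)} .
\end{equation}
\end{theorem}

\begin{theorem}[Boundary regularity II]\label{th:II}
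If $\Omega$ has the uniform exterior $2s_0$-$\cdini$-property, then the conclusion of Theorem~\ref{th:I} holds for any $s_0\in(0,1)$ without \eqref{pUB}.
\end{theorem}

We prove both theorems at once. Apart from textbook facts, the only result we quote is that $t_+^s$ is $s$-harmonic on the half line, see \eqref{eq:halfline}. The barrier also yields a quantitative Hopf lemma of the kind found in \cite[Section 6.2]{Gru24}.

\begin{proposition}[Hopf boundary lemma]\label{prop:hopf}
Let $s_0,\kappa\in(0,1)$, let $\Omega$ be open and $z\in\partial\Omega$. Suppose that $\Omega$ has the interior $2s_0$-$\cdini$-property at $z$, or that it has the interior $\cdini$-property at $z$ and \eqref{pUB} holds. There are a unit vector $e$, a compact set $\Sigma\subset\Omega$ and $c,r>0$ such that the following holds for all $s\in[s_0,1)$ and all $\mu$ satisfying \eqref{eq:nondeg}. If $u\ge0$ on $\R^d$, $u\in C(\Omega)$, and $A_\mu^su\ge0$ in $\Omega$ in the distributional sense, then
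\[
u(z+x)\ge c\,|x|^s\min_\Sigma u\qquad\text{whenever }0<|x|<r\text{ and }e\cdot x\ge\kappa|x| .
\]
\end{proposition}

\subsection{Related literature}
Under an exterior ball condition, the $C^s$-estimate is due to Ros-Oton and Serra, in \cite{RoSe14} for the fractional Laplacian and in \cite{RoSe16} for general stable operators. For $C^{1,\alpha}$-domains we refer to \cite{RoSe17} and \cite[Section 2.6]{FeRo24}. The Dini case, with constants that are robust in $s$, is the content of \cite{Gru24}. The optimality of the Dini condition for kernels comparable to $|h|^{-d-2s}$ is studied in \cite{ChSo25}. Recently, Grube and Ros-Oton \cite{GrRo26} treated all symmetric L\'evy operators with symbol comparable to $|\xi|^{2s}$, combining interior estimates with a dyadic comparison to half space solutions. They assume $\int_0^1\omega(t)^s\dd t/t<\infty$ for the modulus $\omega$ of the boundary, which is more restrictive than the conditions above, and their constants depend on $s$. Thus, their result does not contain Theorem~\ref{th:I} or Theorem~\ref{th:II}.

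Several of our tools are borrowed. The paraboloid and its concave reparametrization come from the second order theory \cite{ApNa22}. Comparing a barrier with the $s$-th power of a tangent affine function is the method of \cite{RoSe17}, \cite[Appendix B]{FeRo24} and \cite{Gru24}. The gradient bound for the heat kernel in Section~\ref{sec:whole} is obtained by separating small and large jumps, as in \cite{SSW12}. Applying the maximum principle to $u(\cdot+h)-u$ is a classical device for translation invariant equations.

\subsection{The simplifications in comparison to previous proofs}
In \cite{Gru24}, the barrier is $\mathfrak d^s-c\,\mathfrak d^s\zeta(\mathfrak d)$, where $\mathfrak d$ is the regularized distance of \cite{Lie85}. The function $\zeta$ has to meet five conditions, one of them on its third derivative. The error made by linearizing $\mathfrak d$ is estimated by a case analysis of how lines meet the boundary. Finally, a robust interior estimate is proved by blow-up and a Liouville theorem. We make three changes.

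First, we place the correction inside the power and use $G(\rho)_+^s$, where $\rho$ defines the paraboloid and $G$ is concave. Since $G$ lies below its tangents, the correction has the right sign for every single jump. It suffices that $t|G''(t)|$ is nondecreasing near $0$.

Second, we estimate the linearization error by an inequality whose singular factor involves only the \emph{affine} function, see \eqref{eq:power}. No geometry of the boundary is left in the resulting integrals. We then define $G''$ by the sum of the errors, and the Dini conditions emerge from Fubini's theorem.

Third, we pass from the decay $|u|\le C\dist(\cdot,\Omega^c)^s$ to \eqref{eq:main} by subtracting a whole space solution and using the maximum principle once more.

\subsection*{Outlook}
Section~\ref{sec:prelim} contains the definitions and a comparison principle. The whole space estimate is proved in Section~\ref{sec:whole}. The barrier is built in Sections~\ref{sec:one} and~\ref{sec:barrier}, and the main results are deduced in Section~\ref{sec:boundary}.

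\section{Preliminaries}\label{sec:prelim}

Throughout, $s\in[s_0,1)$, $A:=A_\mu^s$ and $\nu:=\nu_s$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d,s_0,\lambda,\Lambda$ and the data $r_0,\omega_0$ of Definition~\ref{def:domain}. The measure $\nu$ is symmetric. Integrating in $r$ in \eqref{eq:operator} gives, for $t>0$ and $p\in\R^d$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\int_{|h|\le t}|h|^2\,\nu(\mathrm{d}h)\le\Lambda t^{2-2s},\qquad \nu(\{|h|>t\})\le\frac{\Lambda}{s_0}t^{-2s},\\
\int_{0\le p\cdot h\le t}(p\cdot h)^2\,\nu(\mathrm{d}h)\ge\frac\lambda2|p|^{2s}t^{2-2s}.
\end{gathered}
\end{equation}
The symbol $m(\xi):=\int(1-\cos(\xi\cdot h))\,\nu(\mathrm{d}h)$ of $A$ is homogeneous of degree $2s$. Since $1-\cos r\ge r^2/3$ for $|r|\le1$, the last bound in \eqref{eq:moments} yields
\begin{equation}\label{eq:symbol}
m(\xi)\ge\tfrac\lambda3|\xi|^{2s}.
\end{equation}

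Let $H$ be the space of all $u\in L^2(\R^d)$ with $\cE(u,u)<\infty$, where
\[
\cE(u,\varphi):=\frac12\iint\big(u(x)-u(x+h)\big)\big(\varphi(x)-\varphi(x+h)\big)\,\nu(\mathrm{d}h)\dd x=\int m\,\hat u\,\overline{\hat\varphi}\dd\xi .
\]
This space contains the compactly supported Lipschitz functions, and it is stable under taking positive parts and under multiplication by $C_c^\infty$-functions. For $u\in H$, we say that $Au=f$ \emph{weakly} in an open set $U$ if $\cE(u,\varphi)=\int_Uf\varphi$ for all $\varphi\in H$ that vanish a.e.\ outside $U$. A weak solution to \eqref{eq:problem} is such a function for $U=\Omega$ that vanishes a.e.\ outside $\Omega$. For $u\in L^1_{\mathrm{loc}}(\R^d)$, we say that $Au\ge0$ in $\Omega$ in the \emph{distributional} sense if $uA\varphi$ is integrable with nonnegative integral for all $0\le\varphi\in C_c^\infty(\Omega)$.

\begin{lemma}[Comparison principle]\label{lem:comparison}
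Let $U$ be bounded and open, $g\in L^2(U)$, and let $w\in H$ satisfy $Aw=g$ weakly in $U$. Let $b\in C(\R^d)$ be $C^{1,1}$ in a neighborhood of $\overline U$ with $|b(x)|\le C(1+|x|)^s$. If $w\le b$ a.e.\ outside $U$ and $g\le Ab$ a.e.\ in $U\cap\{w>b\}$, then $w\le b$ a.e.
\end{lemma}

\begin{proof}
Take $0\le\chi\in C_c^\infty(\R^d)$ equal to $1$ on $U$ and supported where $b$ is $C^{1,1}$. Then $\varphi:=(w-b)_+=(\chi w-\chi b)_+$ lies in $H$ and vanishes outside $U$. Moreover,
\[
\varphi(x)\big(\varphi(x)-\varphi(x+h)\big)\le\varphi(x)\big((w-b)(x)-(w-b)(x+h)\big).
\]
We integrate over $x\in\R^d$ and $|h|>\delta$, symmetrize the terms not containing $b$, and let $\delta\to0$. The principal value defining $Ab$ converges uniformly on $U$, so
\[
\cE(\varphi,\varphi)\le\cE(w,\varphi)-\int_U\varphi\,Ab=\int_U\varphi\,(g-Ab)\le0 .
\]
By \eqref{eq:symbol}, $\varphi=0$.
\end{proof}

We turn to the assumptions on the boundary. A \emph{modulus} is a bounded, continuous, nondecreasing function on $[0,\infty)$ that vanishes at $0$. We set
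\[
\Phi_s(y):=y\ \text{ if }s>\tfrac12,\qquad\Phi_{1/2}(y):=y\ln(2+1/y),\qquad\Phi_s(y):=y^{2s}\ \text{ if }s<\tfrac12 .
\]

\begin{definition}\label{def:domain}
An open set $D$ has an $(r_0,\omega_0)$-\emph{chart} at $z\in\partial D$ if, after a rigid motion taking $z$ to $0$, we have $D\cap B_{r_0}=\{x\in B_{r_0}\mid x_d<\gamma(x')\}$ for some $\gamma\in C^1(\R^{d-1})$ with
\begin{equation}\label{eq:chart}
|\nabla\gamma(x')-\nabla\gamma(y')|\le\omega_0(|x'-y'|)\quad\text{for all }x',y'.
\end{equation}
The set $\Omega$ has the \emph{exterior} (\emph{interior}) $\cdini$-\emph{property} at $z\in\partial\Omega$ if some $D\supset\Omega$ (some $D\subset\Omega$) has such a chart at $z$, with a modulus satisfying $\int_0^1\omega_0(t)\dd t/t<\infty$. For the $2s$-$\cdini$-\emph{property} we require $\int_0^1\Phi_s(\omega_0(t))\dd t/t<\infty$ instead. The property is \emph{uniform} if it holds at all $z\in\partial\Omega$ with the same $r_0$ and $\omega_0$.
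\end{definition}

These conditions follow from those in \cite[Section 2]{Gru24}, where $D$ is asked to have charts at all of its boundary points. The integrand $\omega_0\,(\omega_0^{2s-1}-\omega_0(1)^{2s-1})/(1-2s)$ used there, with a logarithm if $s=1/2$, is comparable to $\Phi_s(\omega_0)$ near $0$.

From now on, $\Phi(y):=y$ if \eqref{pUB} is assumed, and $\Phi:=\Phi_{s_0}$ otherwise. In each of our results, the hypothesis on the modulus then reads
\begin{equation}\label{eq:dini}
\int_0^1\Phi(\omega(t))\frac{\mathrm{d}t}{t}<\infty
\end{equation}
for $\omega=\omega_0$. This implies the usual Dini condition.

\begin{lemma}[Paraboloids]\label{lem:paraboloid}
There is a concave modulus $\omega$, depending only on $d,r_0,\omega_0$ and satisfying \eqref{eq:dini}, such that $\psi(t):=\int_0^t\omega$ has the following properties. We have $\psi(t)>0$ for $t>0$ and $\psi(t)\ge t$ for $t\ge r_0$. If $D$ has an $(r_0,\omega_0)$-chart at $z$, then for some unit vector $e$
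\begin{equation}\label{eq:paraboloid}
\{x\mid e\cdot x>\psi(|x|)\}\subset D-z\subset\{x\mid e\cdot x\ge-\psi(|x|)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_1(t)\le\omega_0(t)$ be the supremum of $|\nabla\gamma(x')-\nabla\gamma(y')|$ over $|x'-y'|\le t$ and all $\gamma$ satisfying \eqref{eq:chart}. Subdividing segments gives $\omega_1(r)\le(1+r/t)\omega_1(t)$ for all $r,t>0$. Hence the least concave majorant $\omega_2$ of $\omega_1$ is at most $2\omega_0$. Set $\omega(t):=\omega_2(t)+2\min\{1,t/r_0\}$. The claims on $\psi$ are clear, and \eqref{eq:dini} persists because $\Phi$ is increasing and subadditive.

In the coordinates of the chart, let $n:=(\nabla\gamma(0),-1)$ and $e:=n/|n|$. Then $|n|\ge1$ and $|\gamma(x')-x_d-n\cdot x|\le\psi(|x|)$, which gives \eqref{eq:paraboloid} within $B_{r_0}$. Outside $B_{r_0}$ both inclusions are trivial, since $\psi(|x|)\ge|x|$ there.
\end{proof}

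\section{Robust regularity in the whole space}\label{sec:whole}

The next lemma takes the place of interior regularity.

\begin{lemma}\label{lem:resolvent}
For $g\in L^2(\R^d)\cap L^\infty(\R^d)$ there is $v\in H$ with $Av=g-v$ weakly in $\R^d$ and $[v]_{C^s(\R^d)}\lesssim\norm{g}_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $P_t$ be the convolution kernel of the Fourier multiplier $e^{-tm}$. We split $m=m_0+m_1$ according to $|h|\le1$ and $|h|>1$. By \eqref{eq:moments} and \eqref{eq:symbol},
\[
m_0(\xi)\ge\tfrac\lambda3\big(|\xi|^{2s_0}-1\big)-\tfrac{2\Lambda}{s_0},\qquad|\partial^\beta m_0(\xi)|\le\Lambda(1+|\xi|)\quad\text{for all }|\beta|\ge1 .
\]
Thus $e^{-m_0}$, and with it its kernel $q$, lies in a bounded subset of the Schwartz space that does not depend on $s$ or $\mu$. With the finite measure $\nu':=\1_{\{|h|>1\}}\nu$, the kernel of $e^{-m_1}$ is the probability measure $\pi:=e^{-\nu'(\R^d)}\sum_{n\ge0}(\nu')^{*n}/n!$. Since $P_1=q*\pi$, we obtain $\norm{P_1}_{L^1}+\norm{\nabla P_1}_{L^1}\lesssim1$. By scaling,
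\[
\norm{P_t(\cdot+h)-P_t}_{L^1}\lesssim\min\{1,|h|t^{-1/(2s)}\}\le|h|^st^{-1/2}.
\]
The function $v:=\int_0^\infty e^{-t}P_t*g\dd t$ satisfies $\hat v=\hat g/(1+m)$. So it lies in $H$ and solves the equation, and $[v]_{C^s}\lesssim\norm{g}_{L^\infty}\int_0^\infty e^{-t}t^{-1/2}\dd t$.
\end{proof}

\section{A superharmonic function in one dimension}\label{sec:one}

We use two facts about the function $t_+^s$. The first is the well-known identity
\begin{equation}\label{eq:halfline}
\pv\int_\R\frac{1-(1+r)_+^s}{|r|^{1+2s}}\dd r=0,
\end{equation}
see \cite[Theorem 2.4.1]{BuVa16}. Applied on each line through the origin, it shows that $x\mapsto(a+p\cdot x)_+^s$ is annihilated by $A$ at $x=0$ for all $a>0$ and $p\in\R^d$. The second is
\begin{equation}\label{eq:power}
|y_+^s-a_+^s|\le\min\big\{|y-a|^s,\ |y-a|\,|a|^{s-1}\big\}\qquad\text{for }y\in\R,\ a\ne0 .
\end{equation}
The first bound is standard. By homogeneity, the second one reduces to the evident inequalities $|y_+^s-1|\le|y-1|$ and $y_+^s\le|y+1|$.

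Below, $\sigma\in\{1,-1\}$ is a sign. For the two theorems only $\sigma=1$ is needed.

\begin{lemma}\label{lem:one}
Let $\zeta\ge0$ be continuous and nondecreasing on $(0,\infty)$ with $\int_0^{2t_0}\zeta(r)\dd r/r\le1/2$ for some $t_0>0$. Define $G,F:\R\to\R$ by
\[
G(0)=0,\qquad G'(t)=1-\sigma\int_0^{\min\{t_+,2t_0\}}\zeta(r)\frac{\mathrm{d}r}{r},\qquad F:=G_+^s .
\]
Then $1/2\le G'\le3/2$ and
\begin{equation}\label{eq:F}
|F(a+y)-F(a)|\le3\min\big\{|y|^s,\ |y|\,|a|^{s-1}\big\}\qquad\text{for }y\in\R,\ a\neq0 .
\end{equation}
Moreover, for $0<t\le t_0$ and $p\in\R^d$ with $|p|\ge1/2$,
\begin{equation}\label{eq:gain}
\sigma\,\pv\int\big(F(t)-F(t+p\cdot h)\big)\,\nu(\mathrm{d}h)\ge\frac{s_0\lambda}{96}\,\frac{\zeta(t)}{t^s}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $G'$ are clear. They give $|G(a)|\ge|a|/2$, and \eqref{eq:F} follows from \eqref{eq:power}.

Let $\ell(\tau):=G(t)+G'(t)\tau$ and $J(\tau):=\sigma\big(\ell(\tau)_+^s-F(t+\tau)\big)$. By \eqref{eq:halfline}, the left-hand side of \eqref{eq:gain} equals $\int J(p\cdot h)\,\nu(\mathrm{d}h)$. Since $\sigma G$ is concave, $J\ge0$ on $\R$. On $(t,2t)$ we have $-\sigma G''\ge\zeta(t)/(2t)$. For $0\le\tau\le t$, both $\ell(\tau)$ and $G(t+\tau)$ lie in $(0,3t]$, so
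\[
J(\tau)\ge s(3t)^{s-1}\,\sigma\big(\ell(\tau)-G(t+\tau)\big)\ge\frac{s_0}{12}\,t^{s-2}\zeta(t)\,\tau^2 .
\]
Now the last bound in \eqref{eq:moments} gives \eqref{eq:gain}.
\end{proof}

\section{Barriers in higher dimensions}\label{sec:barrier}

Let $\omega$ and $\psi$ be as in Lemma~\ref{lem:paraboloid}. For a unit vector $e$, we define the Lipschitz function
\[
\rho(x):=e\cdot x+2\sigma\psi(|x|).
\]

\begin{proposition}\label{prop:barrier}
There is $r_1>0$, depending only on $d,s_0,\lambda,\Lambda,r_0,\omega_0$, such that $|\nabla\rho-e|\le1/2$ in $B_{r_1}$, and there is a function $b\in C^s_{\mathrm{loc}}(\R^d)\cap C^{1,1}_{\mathrm{loc}}(\{\rho>0\})$ with $[b]_{C^s(\R^d)}\lesssim1$ and
\[
\tfrac12\rho_+^s\le b\le\tfrac32\rho_+^s\ \text{ in }\R^d,\qquad\sigma Ab\ge1\ \text{ in }B_{r_1}\cap\{\rho>0\}.
\]
\end{proposition}

\begin{proof}
We take $b:=F\circ\rho$ with $F$ from Lemma~\ref{lem:one} and $t_0:=2r_1$. The function $\zeta$ and the radius $r_1$ are chosen in Step 4, and the constants in Steps 1--3 do not depend on them. For now we only ask that $r_1\le1/2$ and $\omega(r_1)\le1/4$, so that $|\nabla\rho-e|\le1/2$ in $B_{r_1}$. Fix $x\in B_{r_1}$ with $t:=\rho(x)>0$ and put $p:=\nabla\rho(x)$. Then $1/2\le|p|\le3/2$ and $t\le2|x|\le t_0\le1$.

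\smallskip
\textit{Step 1. (Linearization of $\rho$)} The gradient of $\psi(|y|)$ is $V(y)=\omega(|y|)y/|y|$. Let $|y_1|\le|y_2|=L$ with $L>0$, and $a:=\omega(L)/L$. Since $\omega$ increases and $\omega(r)/r$ decreases, we have $V(y_2)=ay_2$ and $|V(y_1)-ay_1|=\omega(|y_1|)-a|y_1|\le a(L-|y_1|)$. Hence
\[
|V(y_1)-V(y_2)|\le2\,\frac{\omega(L)}{L}\,|y_1-y_2| .
\]
In particular, $\rho$ is locally $C^{1,1}$ away from $0$, and all claims on $b$ but the last one follow from $1/2\le G'\le3/2$. For the pair of points $x,x+h$ we have $L\ge\max\{t,|h|\}/2$. Integrating along the segment, we see that $T(h):=\rho(x+h)-t-p\cdot h$ satisfies
\begin{equation}\label{eq:taylor}
|T(h)|\le8\min\big\{|h|\,\omega(|h|),\ |h|^2\omega(t)/t\big\}.
\end{equation}
By \eqref{eq:gain} and \eqref{eq:F},
\begin{equation}\label{eq:split}
\sigma Ab(x)\ge\frac{s_0\lambda}{96}\frac{\zeta(t)}{t^s}-3\int Q\dd\nu,\qquad Q(h):=\min\big\{|T(h)|^s,\ |T(h)|\,|t+p\cdot h|^{s-1}\big\}.
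\end{equation}

\smallskip
\textit{Step 2. (The error term)} If $|h|\le t/2$, then $t+p\cdot h\ge t/4$. So \eqref{eq:taylor} and \eqref{eq:moments} give
\[
\int_{|h|\le t/2}Q\dd\nu\lesssim t^{-s}\omega(t).
\]
For $k\ge0$, let $R:=2^kt$, $y:=\omega(R)$ and $S_k:=\{R/2<|h|\le R\}$. On $S_k$ we have $|T|\le8Ry$. The first entry of the minimum defining $Q$ yields
\begin{equation}\label{eq:shell1}
\int_{S_k}Q\dd\nu\lesssim(Ry)^sR^{-2s}=t^{-s}(2^{-k}y)^s .
\end{equation}
For the second entry we note that, for every $a\in\R$,
\begin{equation}\label{eq:average}
\frac1{2R}\int_{-R}^R|t+ar|^{s-1}\dd r\le\frac2s\max\{t,|a|R\}^{s-1}.
\end{equation}
Indeed, if $|a|R\le t/2$, then the integrand is at most $(t/2)^{s-1}$. Otherwise we bound the average by its value for $t=0$, which is $(|a|R)^{s-1}/s$. Applying \eqref{eq:average} on each line $\R\theta$, with $a=p\cdot\theta$, we find
\begin{equation}\label{eq:shell2}
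\int_{S_k}Q\dd\nu\lesssim Ry\,R^{-2s}\,t^{s-1}=t^{-s}\,2^{-(2s-1)k}y .
\end{equation}
Under \eqref{pUB}, we have $\nu(\mathrm{d}h)\lesssim R^{-d-2s}\dd h$ on $S_k$. We integrate over the cube of side $2R$ centered at $0$ with one edge parallel to $p$, and use \eqref{eq:average} with $a=|p|$. This gives
\begin{equation}\label{eq:shell3}
\int_{S_k}Q\dd\nu\lesssim Ry\,R^{-2s}\,R^{s-1}=t^{-s}\,2^{-sk}y .
\end{equation}
Let $\alpha:=s_0$ if \eqref{pUB} is assumed and $\alpha:=2s_0-1$ otherwise, and define
\[
\beta_k(y):=\min\big\{2^{-\alpha k}y,\ (2^{-k}y)^{s_0}\big\},\qquad\eta(t):=t^{s_0}+\omega(t)+\sum_{k\ge0}\beta_k\big(\omega(2^kt)\big).
\]
Since $s\ge s_0$ and $\omega$ is bounded, \eqref{eq:shell1}, \eqref{eq:shell2} and \eqref{eq:shell3} add up to
\begin{equation}\label{eq:error}
3\int Q\dd\nu\le C_1\,t^{-s}\eta(t)\qquad\text{with }C_1\lesssim1 .
\end{equation}

\smallskip
\textit{Step 3. ($\eta$ is a Dini function)} The series converges uniformly, so $\eta$ is continuous and nondecreasing. It does not depend on $s$. We claim that $\sum_k\beta_k(y)\lesssim\Phi(y)$ for $0<y\le\sup\omega$. If $\alpha>0$, then this is a geometric series. If $\alpha\le0$, then $s_0\le1/2$, $\Phi=\Phi_{s_0}$, and
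\[
\sum_{k\ge0}\beta_k(y)\le\sum_{2^k\le1/y}2^{(1-2s_0)k}y+\sum_{2^k>1/y}(2^{-k}y)^{s_0}\lesssim\Phi_{s_0}(y).
\]
Substituting $r=2^kt$ and splitting at $r=1$, we obtain from \eqref{eq:dini}
\[
\sum_{k\ge0}\int_0^1\beta_k\big(\omega(2^kt)\big)\frac{\mathrm{d}t}{t}=\sum_{k\ge0}\int_0^{2^k}\beta_k(\omega(r))\frac{\mathrm{d}r}{r}\lesssim\int_0^1\Phi(\omega(r))\frac{\mathrm{d}r}{r}+\sum_{k\ge0}k\,2^{-s_0k}<\infty .
\]
Thus $\int_0^1\eta(t)\dd t/t<\infty$.

\smallskip
\textit{Step 4. (Conclusion)} Set $\zeta:=96(C_1+1)(s_0\lambda)^{-1}\eta$. By Step 3 we may fix $r_1$ so small that $\int_0^{4r_1}\zeta(r)\dd r/r\le1/2$, as Lemma~\ref{lem:one} requires. Then \eqref{eq:split} and \eqref{eq:error} give $\sigma Ab(x)\ge t^{-s}\eta(t)\ge t^{s_0-s}\ge1$.
\end{proof}

\section{Boundary estimates}\label{sec:boundary}

\subsection{Boundary regularity}
In this subsection, constants may also depend on $\diam\Omega$.

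\begin{proof}[Proof of Theorems~\ref{th:I} and~\ref{th:II}]
We may assume $\norm{f}_{L^\infty(\Omega)}\le1$.

\smallskip
\textit{Step 1. (Boundedness)} Fix $x_0\in\Omega$ and $\xi$ with $|\xi|=1/\diam\Omega$. The nonnegative function $b_0(x):=2\big(1+\cos(\xi\cdot(x-x_0))\big)/m(\xi)$ satisfies $Ab_0(x)=2\cos(\xi\cdot(x-x_0))\ge1$ in $\Omega$. Lemma~\ref{lem:comparison}, applied to $\pm u$, and \eqref{eq:symbol} give $\norm{u}_{L^\infty}\le4/m(\xi)\lesssim1$.

\smallskip
\textit{Step 2. (Decay at the boundary)} Let $z\in\partial\Omega$, say $z=0$. Take $e$ from Lemma~\ref{lem:paraboloid} and $b$ from Proposition~\ref{prop:barrier} with $\sigma=1$. By \eqref{eq:paraboloid}, $\rho(x)\ge\psi(|x|)$ on $\overline\Omega$. Let $U:=\Omega\cap B_{r_1/2}$ and $b_\eps:=b(\cdot+\eps e)$ for $0<\eps<r_1/2$. Since $e\cdot\nabla\rho\ge1/2$ in $B_{r_1}$, we have $\overline U+\eps e\subset B_{r_1}\cap\{\rho>0\}$. Hence $b_\eps$ is $C^{1,1}$ near $\overline U$ and $Ab_\eps\ge1$ in $U$.

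On $\Omega\setminus U$ we have $b\ge c_0:=\frac12\min\{1,\psi(r_1/2)\}$, and so $b_\eps\ge c_0/2$ there for small $\eps$. With $N:=1+2\norm{u}_{L^\infty}/c_0\lesssim1$, it follows that $|u|\le Nb_\eps$ a.e.\ outside $U$. By Lemma~\ref{lem:comparison}, this holds a.e.\ in $\R^d$. Letting $\eps\to0$ gives $|u(x)|\le Nb(x)\lesssim|x-z|^s$ a.e. Using a countable dense set of points $z\in\partial\Omega$, we conclude that
\begin{equation}\label{eq:decay}
|u(x)|\lesssim\dist(x,\Omega^c)^s\qquad\text{for a.e.\ }x\in\R^d .
\end{equation}

\smallskip
\textit{Step 3. (H\"older continuity)} Let $v$ be given by Lemma~\ref{lem:resolvent} for $g:=(f+u)\1_\Omega$. By Step 1, $[v]_{C^s(\R^d)}\lesssim1$. The function $w:=u-v$ satisfies $Aw=-w$ weakly in $\Omega$. Fix $h\in\R^d$. By translation invariance, $W:=w(\cdot+h)-w$ satisfies $AW=-W$ weakly in $U:=\Omega\cap(\Omega-h)$.

If $x\notin U$, then both $x$ and $x+h$ are within distance $|h|$ of $\Omega^c$. So \eqref{eq:decay} and the bound on $v$ give $|W|\le M:=C|h|^s$ a.e.\ outside $U$, with $C\lesssim1$. We apply Lemma~\ref{lem:comparison} to $W$ and the constant function $M$, which is allowed because $-W\le0=AM$ on $\{W>M\}$. The same applies to $-W$. Thus $|W|\le M$ a.e., and
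\[
\norm{u(\cdot+h)-u}_{L^\infty(\R^d)}\lesssim|h|^s\qquad\text{for all }h\in\R^d .
\]
Together with Step 1, this shows that $u$ has a representative in $C^s(\R^d)$ satisfying \eqref{eq:main}.
\end{proof}

\subsection{Hopf boundary lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
Let $z=0$. Take $e$ from Lemma~\ref{lem:paraboloid} and $b$ from Proposition~\ref{prop:barrier} with $\sigma=-1$. The set $P:=\{\rho>0\}$ lies in $B_{r_0}$ and contains $r_1e$. By \eqref{eq:paraboloid}, $\overline P\setminus\{0\}\subset\Omega$, so $\Sigma:=\overline P\setminus B_{r_1}$ is a compact subset of $\Omega$. We may assume that $a:=\min_\Sigma u/\max b$ is positive, and we claim that $u\ge ab$ in $P$.

Otherwise, $ab-u=2\eps>0$ at some point of $P$. The set $K:=\{ab\ge\eps\}$ is a compact subset of $P$. For small $\delta$, the mollification $u_\delta\ge0$ of $u$ satisfies $|u_\delta-u|<\eps$ on $K$ and, by Fubini's theorem, $Au_\delta\ge0$ on $K$. Then $ab-u_\delta$ exceeds $\eps$ somewhere, and it is smaller than $\eps$ outside $K$ and on $K\cap\Sigma$. So it attains its global maximum at a point $x\in P\cap B_{r_1}$ with $x\in K$. This gives the contradiction $0\le A(ab-u_\delta)(x)\le-a$.

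Finally, choose $r$ with $\omega(r)\le\kappa/4$. If $0<|x|<r$ and $e\cdot x\ge\kappa|x|$, then $\rho(x)\ge\kappa|x|/2$ and $u(x)\ge ab(x)\ge a\kappa|x|^s/4$. Since $\max b\lesssim1$, the proof is complete.
\end{proof}

\end{document}
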